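\documentclass{ws-ijmpa}
\usepackage[super,compress]{cite}
\begin{document}

\title{Stronger constraints on the axion-nucleon coupling constants
\protect{\\} from the hyperfine structure of molecular deuterium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We constrain the exchange of one axion between the two deuterons of a D$_2$
molecule, using published measurements and calculations. The quadrupole
interaction, which masks this force, is eliminated by a comparison with HD.
The results hold for both the pseudoscalar and the pseudovector coupling.
For equal couplings to protons and neutrons we find
$g_{an}^2/(4\pi)<7.7\times10^{-6}$ at the 95\% confidence level for axion
masses up to 0.5\,keV. To our knowledge this is the strongest constraint from
a force measurement between 0.3\,eV and 0.3\,keV, and down to 1\,meV for the
pseudovector coupling. It improves on the Casimir-less experiment by more than
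a factor of 9 at 0.9\,eV, and on the best limit from H$_2$ by a factor of 2.6.
For a particle coupled only to neutrons we find
$g_{an}^2/(4\pi)<3.1\times10^{-5}$, about 100 times stronger than the previous
short-range limit from one-axion exchange. With no assumption on the proton
coupling, $g_{an}^2/(4\pi)<1.1\times10^{-4}$.
\end{abstract}

\ccode{PACS numbers: 14.80.Va, 33.15.Pw, 12.20.Fv}

\section{Introduction}

The axion entered particle physics as a by-product of the Peccei-Quinn solution
of the strong CP problem.\cite{PQ} Light pseudoscalars whose masses and
couplings are unrelated, the axion-like particles, now occur in many
extensions of the Standard Model. If such a particle of mass $m_a$ couples to
protons and neutrons with constants $g_{ap}$ and $g_{an}$, it mediates a force
between them.\cite{MW} A search for this force requires neither a source of
real axions nor a model of a stellar interior.

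Two kinds of macroscopic force have been studied. The exchange of one axion
acts between spins. Experiments with polarized samples give very strong limits,
but only at small $m_a$, because the samples are centimeters or more
apart\cite{Vas} (see Ref.~\citen{Cong} for a review). The exchange of two axions
also acts between unpolarized bodies, and was constrained by
Cavendish-type\cite{Adel} and Casimir experiments. In particular, the
Casimir-less experiment\cite{Chen} strengthened the two-axion limits in the
region from $1.7\times10^{-3}$ to 0.9\,eV.\cite{KM,Most} As emphasized in
Ref.~\citen{Most}, these limits apply only to the pseudoscalar coupling. That
paper called for constraints from one-axion exchange, which would cover the
pseudovector coupling of QCD-type axions as well.

At larger masses the test bodies can be the nuclei of one molecule.
Ramsey\cite{Ram} bounded a nonmagnetic tensor force between the protons of
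H$_2$. His limit surpasses those from the Casimir effect above
0.5\,eV,\cite{Kl} and its strongest value known to us is
$g_{ap}^2/(4\pi)<2.0\times10^{-5}$ (listed as $2.51\times10^{-4}$ for
$g_{ap}^2$ in Ref.~\citen{KF}). In the keV region stronger limits follow from the
scalar spin-spin coupling in HD\cite{Led} and DT.\cite{DT} These molecular
tests, reviewed recently in Ref.~\citen{DKS}, all rely on the proton coupling.
For the force between two neutrons at submicrometer distances, the best
one-axion limit known to us is $g_{an}^2/(4\pi)<1.7\times10^{-3}$ (one standard
deviation), obtained from the spin relaxation of ${}^3$He gas.\cite{FS}

In this paper we extend Ramsey's method to the force between two deuterons.
The proton and neutron spins in a deuteron add, whereas their magnetic moments
largely cancel. This enhances the axion force relative to the magnetic one.
The obstacle is that D$_2$ in its first rotational level measures only the sum
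of the spin-spin and quadrupole interactions, and this very measurement is
used to determine the deuteron quadrupole moment. We remove the quadrupole
term by means of HD, relying on the calculation of Puchalski, Komasa and
Pachucki.\cite{PKP} Those authors already checked that the two molecules give
the same quadrupole moment. What is new here is the use of this agreement as
a measurement of the deuteron-deuteron tensor force, and the resulting
constraints.

Section 2 presents the potential between two nuclei, and Sec.~3 the shifts of
the hyperfine constants. In Sec.~4 we obtain the constraint from D$_2$ and HD.
Section 5 treats the coupling to neutrons. In Sec.~6 the results are compared
with the Casimir-less and other experiments. Section 7 gives the conclusions,
the limitations and a proposal for a new measurement.

Throughout, $\hbar=c=1$, $\alpha$ is the fine-structure constant, and hyperfine
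constants are quoted as frequencies.

\section{Effective Potentials}

The pseudoscalar and pseudovector Lagrangian densities are
\begin{equation}
{\cal L}_{\rm ps}=-ig_{ak}\bar\psi\gamma_5\psi\,a,\qquad
{\cal L}_{\rm pv}=\frac{g_{ak}}{2m_k}\bar\psi\gamma_5\gamma_\mu\psi\,\partial^\mu a,
\label{L}
\end{equation}
where $k=p,n$ and $m_k$ is the nucleon mass. We regard $m_a$, $g_{ap}$ and
$g_{an}$ as independent. Both densities give the same one-axion
potential,\cite{MW,Most,DKS} which at $r\neq0$ can be written as
\begin{equation}
V_{kl}=\frac{g_{ak}g_{al}}{16\pi m_km_l}\left\{
\left[3(\vec\sigma_1\cdot\vec n)(\vec\sigma_2\cdot\vec n)
-\vec\sigma_1\cdot\vec\sigma_2\right]\frac{F(m_ar)}{r^3}
+\vec\sigma_1\cdot\vec\sigma_2\,\frac{m_a^2e^{-m_ar}}{3r}\right\}.
\label{V}
\end{equation}
Here $\vec n=\vec r/r$, $\vec\sigma_{1,2}$ are the Pauli matrices, and
\begin{equation}
F(z)=\left(1+z+\frac{z^2}{3}\right)e^{-z},\qquad
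F'(z)=-\frac{z}{3}(1+z)e^{-z}\leq0.
\label{F}
\end{equation}
The overall sign is that of Refs.~\citen{Most} and \citen{DKS}. Some earlier
papers have the opposite one, as discussed in Ref.~\citen{sign}.

A deuteron is more than $10^4$ times smaller than a molecule, so we treat the
nuclei as points. By the Wigner-Eckart theorem, the sum
$\sum_k g_{ak}\vec\sigma_k/m_k$ over the nucleons of a nucleus $A$ with spin
$\vec I_A$ reduces to $G_A\vec I_A/m_p$. For the proton $G_p=2g_{ap}$.

The deuteron has total nucleon spin $S=1$ and orbital momentum $L=0$ or 2.
In it $\langle\vec\sigma_p\rangle=\langle\vec\sigma_n\rangle
=\langle\vec S\rangle=\eta\vec I_d$, where
$\eta=\langle\vec S\cdot\vec I_d\rangle/2=\langle4-L(L+1)\rangle/4$.
Neglecting the 0.14\% difference of the nucleon masses, we have
\begin{equation}
G_d=2\eta g_0,\qquad g_0\equiv\frac{g_{ap}+g_{an}}{2},\qquad
\eta=1-\frac32P_D,
\label{G}
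\end{equation}
where $P_D$ is the probability of the $D$ state. The same combination of
couplings was used in Ref.~\citen{Led}, with $\eta=1$.

Realistic nuclear potentials\cite{NN} give $P_D$ between 4 and 6\%, i.e.,
$0.91\leq\eta\leq0.94$. The magnetic moments, in nuclear magnetons, provide a
check: the one-body relation $\mu_d=1/2+\eta(\mu_p+\mu_n-1/2)$ gives
$\eta=0.94$. We adopt the lower value $\eta=0.90$ to leave room for binding
corrections. The limit on $g_0^2$ scales as $\eta^{-2}$.

Parity forbids multipoles of even rank in the static pseudoscalar density of a
nuclear state. For a nucleus of spin 1, the dipole $G_d$ is therefore the only
one. In particular, axion exchange between the nuclei cannot imitate the
quadrupole interaction.

Let $\gamma_A$ be the magnetic moment in nuclear magnetons divided by the spin,
so that $\gamma_p=5.58569$ and $\gamma_d=0.857438$. The magnetic dipole
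interaction and the tensor part of Eq.~(\ref{V}) combine to
\begin{equation}
V_T=-\frac{1}{4m_p^2r^3}\left[\alpha\gamma_A\gamma_B
-\frac{G_AG_B}{4\pi}F(m_ar)\right]
\left[3(\vec I_A\cdot\vec n)(\vec I_B\cdot\vec n)-\vec I_A\cdot\vec I_B\right].
\label{VT}
\end{equation}
For light axions, the relative size of the second term is
$4\eta^2/(\alpha\gamma_d^2)=604$ times $g_0^2/(4\pi)$ in D$_2$. In H$_2$ it is
$4/(\alpha\gamma_p^2)=17.6$ times $g_{ap}^2/(4\pi)$. Thus, at equal couplings,
deuterium has an advantage by a factor of 34.

\section{Tensor Hyperfine Constants of Hydrogen Molecules}

Within a level of rotational angular momentum $J$, the last bracket of
Eq.~(\ref{VT}) is equivalent to $-2K/[(2J-1)(2J+3)]$, where
\begin{equation}
K=\frac32(\vec I_A\cdot\vec J)(\vec I_B\cdot\vec J)
+\frac32(\vec I_B\cdot\vec J)(\vec I_A\cdot\vec J)
-(\vec I_A\cdot\vec I_B)\vec J^{\,2}.
\end{equation}
The spin-spin constant $d_1$ is defined by writing the corresponding term of
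the hyperfine Hamiltonian as $5d_1K/[(2J-1)(2J+3)]$.\cite{PKP}
Hence, to first order in $V_T$,
\begin{equation}
d_1=d_1^{(0)}+\delta d_1,\qquad
d_1^{(0)}=\frac{\alpha\gamma_A\gamma_B}{10m_p^2}\langle r^{-3}\rangle,\qquad
\frac{\delta d_1}{d_1^{(0)}}=-\frac{G_AG_B}{4\pi\alpha\gamma_A\gamma_B}\,f,
\label{d1}
\end{equation}
where
\begin{equation}
f=\frac{\langle r^{-3}F(m_ar)\rangle}{\langle r^{-3}\rangle}
\end{equation}
and the averages are over the internuclear distance. The values of $\gamma_A$
come from measurements in external magnetic fields, so they contain no
contribution from axion exchange between nuclei.

The factor $f$ can be bounded without knowing the vibrational wave function.
Put $w=r^{-3}$, $z=m_aw^{-1/3}$ and $\varphi(w)=wF(z)$. From Eq.~(\ref{F}) and
$dz/dw=-z/(3w)$ one finds
\begin{equation}
\varphi'=\left(1+z+\frac{4z^2}{9}+\frac{z^3}{9}\right)e^{-z},\qquad
\varphi''=\frac{z^2(1+z+z^2)}{27w}\,e^{-z}\geq0.
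\end{equation}
Jensen's inequality then gives $f\geq F(m_ar_0)$, with
$r_0=\langle r^{-3}\rangle^{-1/3}$. The values of $d_1^{(0)}$ in Table~1
correspond to $r_0=0.747$, 0.746 and 0.745\,\AA\ for H$_2$, HD and D$_2$.
Since $F$ decreases and $F(0)=1$, for all three molecules
\begin{equation}
1\geq f\geq F\!\left(\frac{m_a}{2.63\,\mbox{keV}}\right).
\label{f}
\end{equation}
Equation (\ref{F}) also implies $F(z)\geq1-z^2/6$, so that $f>0.993$ for
$m_a\leq0.5\,$keV.

\begin{table}[h]
\tbl{Input data for the level $v=0$, $J=1$. The calculated values are from the
nonadiabatic four-body calculation of Ref.~\protect\citen{PKP}, which estimates
the omitted corrections at the relative level $\alpha^2$. The electric field
gradient $q$ is in atomic units.}
{\begin{tabular}{@{}lllll@{}}\hline
Molecule & Measured constant & Value (Hz) & $d_1^{(0)}$ (Hz) & $q$\\ \hline
H$_2$ & $d=d_1/2$ & $57671\pm24$ (Ref.~\citen{Har}) & 115287.9 & \\
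HD & $d_1$ & $17761\pm12$ (Ref.~\citen{Qui}) & 17761.9 & \\
HD & $-d_2$ & $22454\pm6$ (Ref.~\citen{Qui}) & & 0.3344910(8)\\
D$_2$ & $d=d_1-d_2$ & $25241.4\pm1.4$ (Ref.~\citen{CR}) & 2737.6 & 0.3352307(7)\\
\hline
\end{tabular}}
\end{table}

Substituting Eq.~(\ref{G}) and the data of Table~1 in Eq.~(\ref{d1}), we obtain
the shifts of the measured constants:
\begin{eqnarray}
\delta d({\rm D}_2)&=&-1.653\times10^6\,\mbox{Hz}\;\frac{g_0^2}{4\pi}\,f,
\label{sD}\\
\delta d_1({\rm HD})&=&-1.830\times10^6\,\mbox{Hz}\;\frac{g_{ap}g_0}{4\pi}\,f,
\label{sHD}\\
\delta d({\rm H}_2)&=&-1.013\times10^6\,\mbox{Hz}\;\frac{g_{ap}^2}{4\pi}\,f.
\label{sH}
\end{eqnarray}

The scalar term of Eq.~(\ref{V}) does not affect the analysis. In the $J=1$
levels of H$_2$ and D$_2$ the total nuclear spin equals 1, so this term shifts
all sublevels equally. In HD it is bounded by 0.24\,Hz,\cite{Led} far below the
errors in Table~1.

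\section{Constraint on Axions from Comparing D$_2$ with HD}

The quadrupole constant is $d_2=-CQ_dq$. Here $Q_d$ is the deuteron quadrupole
moment, $q$ is the averaged field gradient at the deuteron, and $C$ is a
combination of fundamental constants common to HD and D$_2$.\cite{PKP}
In HD the constants $d_1$ and $d_2$ multiply different spin operators and were
measured separately. By Sec.~2, axion exchange between the nuclei leaves $d_2$
unchanged. Therefore the combination
\begin{equation}
\Delta=d({\rm D}_2)-d_1^{(0)}({\rm D}_2)
-\frac{q({\rm D}_2)}{q({\rm HD})}\,|d_2({\rm HD})|
\label{Delta}
\end{equation}
is equal to the shift (\ref{sD}). The moment $Q_d$ cancels in it, together with
any effect that axions may have inside the deuteron on the value of $Q_d$.

According to Table~1, $q({\rm D}_2)/q({\rm HD})=1.0022114$, and
\begin{equation}
\Delta=(25241.4-2737.6-22503.7)\,\mbox{Hz}=0.1\,\mbox{Hz}.
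\end{equation}
We treat the quoted experimental errors as Gaussian standard deviations.
The uncertainty of $\Delta$ has the following components.
\begin{itemlist}
\item The measurements of $d_2({\rm HD})$ and $d({\rm D}_2)$, which were
separate experiments, contribute 6.0 and 1.4\,Hz.
\item Relative corrections of order $\alpha^2$ contribute 1.2\,Hz for each of
the two gradients, and 0.15\,Hz for $d_1^{(0)}$. The corrections to the
gradients should largely cancel in the ratio, but we count them as independent.
\item An anisotropy $\Delta{\cal J}$ of the electron-mediated spin-spin coupling
changes $d_1$ by $2\Delta{\cal J}/15$ in magnitude. Although this effect belongs
to the preceding item, we make a further allowance of 0.9\,Hz for it. This
corresponds to an anisotropy as large as the whole isotropic coupling in D$_2$,
$43\,\mbox{Hz}\times\gamma_d/\gamma_p=6.6\,$Hz.
\end{itemlist}
The sum in quadrature is 6.5\,Hz and is dominated by experiment.
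From Eq.~(\ref{sD}),
\begin{equation}
\frac{g_0^2}{4\pi}\,f=(-0.1\pm3.9)\times10^{-6}.
\label{fit}
\end{equation}
We take as the limit the upper end of the central 95\% interval, i.e., 1.96
standard deviations above the central value. With Eq.~(\ref{f}) this gives our
main result, valid for both Lagrangian densities (\ref{L}):
\begin{equation}
\frac{(g_{ap}+g_{an})^2}{16\pi}<\frac{7.64\times10^{-6}}{F(m_a/2.63\,\mbox{keV})}.
\label{main}
\end{equation}
Under the usual assumption $g_{an}=g_{ap}$ it becomes
\begin{equation}
\frac{g_{an}^2}{4\pi}<7.7\times10^{-6},\qquad m_a\leq0.5\,\mbox{keV}.
\label{equal}
\end{equation}

The other two measurements in Table~1 are consistent with this. Experiment
minus theory is $(-0.9\pm12.0)\,$Hz for $d_1({\rm HD})$ and
$(27.1\pm24.2)\,$Hz for $d({\rm H}_2)$. By Eqs.~(\ref{sHD}) and (\ref{sH}),
\begin{equation}
\frac{g_{ap}g_0}{4\pi}\,f=(0.5\pm6.6)\times10^{-6},\qquad
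\frac{g_{ap}^2}{4\pi}\,f=(-2.67\pm2.39)\times10^{-5}.
\label{others}
\end{equation}
If all three results are taken as independent, their weighted mean lowers the
limit (\ref{equal}) to $6.1\times10^{-6}$. We do not use this value, because we
do not know the correlation between the two constants measured in HD.

\section{Constraining the Axion-Neutron Coupling}

The limits from H$_2$ and HD disappear when $g_{ap}=0$, but Eq.~(\ref{main})
does not. In this case $g_{an}=2g_0$, and
\begin{equation}
\frac{g_{an}^2}{4\pi}<3.1\times10^{-5},\qquad g_{ap}=0,\quad
m_a\leq0.5\,\mbox{keV}.
\label{neutron}
\end{equation}
At one standard deviation the limit is $1.6\times10^{-5}$. This is about 100
times stronger than the value $1.7\times10^{-3}$ obtained at the same level in
Ref.~\citen{FS}.

The assumption on $g_{ap}$ can be removed altogether. The second result in
Eq.~(\ref{others}), treated in the same way as Eq.~(\ref{fit}), gives
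\begin{equation}
\frac{g_{ap}^2}{4\pi}<\frac{2.01\times10^{-5}}{F(m_a/2.63\,\mbox{keV})}.
\label{proton}
\end{equation}
Each of Eqs.~(\ref{main}) and (\ref{proton}) is a one-sided limit at the 97.5\%
confidence level, so together they hold at a level of at least 95\%.
Since $|g_{an}|\leq2|g_0|+|g_{ap}|$, for an arbitrary proton coupling
\begin{equation}
\frac{g_{an}^2}{4\pi}<
\frac{\left(2\sqrt{7.64\times10^{-6}}+\sqrt{2.01\times10^{-5}}\right)^2}
{F(m_a/2.63\,\mbox{keV})}.
\label{any}
\end{equation}
The numerical limits are collected in Table~2.

\begin{table}[h]
\tbl{Upper limits on $g_{an}^2/(4\pi)$ at the 95\% confidence level, valid for
the pseudoscalar and the pseudovector coupling.}
{\begin{tabular}{@{}lccc@{}}\hline
$m_a$ (keV) & $g_{ap}=g_{an}$ & $g_{ap}=0$ & any $g_{ap}$\\ \hline
$\leq0.5$ & $7.7\times10^{-6}$ & $3.1\times10^{-5}$ & $1.1\times10^{-4}$\\
1 & $7.9\times10^{-6}$ & $3.2\times10^{-5}$ & $1.1\times10^{-4}$\\
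3 & $9.3\times10^{-6}$ & $3.8\times10^{-5}$ & $1.3\times10^{-4}$\\
10 & $3.6\times10^{-5}$ & $1.5\times10^{-4}$ & $4.7\times10^{-4}$\\ \hline
\end{tabular}}
\end{table}

\section{Comparison with Constraints from Other Force Measurements}

\subsection{Casimir-less experiment}

For the pseudoscalar coupling with $g_{an}=g_{ap}$, the differential force due
to two-axion exchange is given by Eq.~(10) of Ref.~\citen{KM}. In our notation,
\begin{equation}
\Delta F=\left(\frac{g_{an}^2}{4\pi}\right)^{\!2}
\frac{\pi(n_{\rm Au}-n_{\rm Si})}{2m_am^2}
\int_1^\infty\! du\,\frac{\sqrt{u^2-1}}{u^3}\,
e^{-2m_aus}\left(1-e^{-2m_auD}\right)X(m_au).
\end{equation}
Here $m$ is the mean nucleon mass and $n_{\rm Au}$, $n_{\rm Si}$ are nucleon
number densities. The Au/Si layer has thickness $D$ and lies at a distance $s$
from a sphere of radius $R=149.3\,\mu$m. The function $X$ describes the layers
of the sphere. None of them is denser than gold, and therefore
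$X\leq Rn_{\rm Au}$. Using also $\sqrt{u^2-1}/u^3\leq2/(3\sqrt3)$, we find
\begin{equation}
\Delta F\leq\left(\frac{g_{an}^2}{4\pi}\right)^{\!2}
\frac{\pi Rn_{\rm Au}(n_{\rm Au}-n_{\rm Si})}{6\sqrt3\,m^2m_a^2s}\,e^{-2m_as},
\label{CL}
\end{equation}
where $n_{\rm Au}/m=95\,\mbox{eV}^2$ and $n_{\rm Si}/m=11.5\,\mbox{eV}^2$.

The minimum detectable forces at the 95\% confidence level are 0.2, 0.09, 0.12
and 0.12\,fN at $s=360$, 560, 860 and 1160\,nm.\cite{KM} Since
Eq.~(\ref{CL}) overestimates the force, it shows how strong the published
Casimir-less limit on $g_{an}^2/(4\pi)$ can be at best. Choosing the most
favorable separation, we find that this limit lies above
\begin{equation}
8.1\times10^{-6},\quad 1.9\times10^{-5},\quad 7.3\times10^{-5}
\qquad\mbox{for}\quad m_a=0.3,\ 0.5,\ 0.9\,\mbox{eV},
\end{equation}
and weakens further with increasing mass. Thus Eq.~(\ref{equal}) is stronger for
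all $m_a\geq0.3\,$eV, and by more than a factor of 9 at 0.9\,eV. The other
Casimir limits at larger masses are already weaker than the one from
H$_2$.\cite{Kl}

For $g_{ap}=0$, the densities in Eq.~(\ref{CL}) are replaced by those of
neutrons. This raises the Casimir-less values by a factor of 1.65, and
Eq.~(\ref{neutron}) is stronger for $m_a\geq0.5\,$eV.

For the pseudovector coupling, the two-axion potential\cite{Most,FN} is smaller
by a factor of order $(mr)^{-2}<10^{-18}$ at these separations, and gives no
competitive limit. A term that breaks the shift symmetry of the axion restores
an $r^{-3}$ force,\cite{BR} but its strength is not fixed by $g_{ap}$ and
$g_{an}$.

\subsection{Spin-dependent forces}

Macroscopic polarized sources are insensitive for $m_a\geq1\,$meV, where the
range is below 0.2\,mm. For the pseudovector coupling, the limits to compare
with in this region are therefore the molecular ones and that from ${}^3$He.

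Ramsey's result, as interpreted in Ref.~\citen{Led}, corresponds to
$g_{ap}^2/(4\pi)<5.6\times10^{-5}$ at two standard deviations. The modern
calculation gives Eq.~(\ref{proton}), which agrees with the strongest value
quoted in Sec.~1. Equation (\ref{equal}) is 2.6 times stronger than this value
at the same confidence level. Its standard error is 6 times smaller. The gain
in the limit is less than 6 because the H$_2$ residual happens to have the sign
opposite to that of an axion signal.

For equal couplings, the scalar coupling in HD gives\cite{Led}
\begin{equation}
\frac{g_{an}^2}{4\pi}<0.98\left(\frac{1\,\mbox{eV}}{m_a}\right)^{2}e^{m_ar},
\qquad r=3.8\times10^{-4}\,\mbox{eV}^{-1},
\end{equation}
and the limit from DT\cite{DT} is similar. These constraints weaken as $m_a^{-2}$
toward small masses. At 0.3\,keV the right-hand side is $1.2\times10^{-5}$,
so Eq.~(\ref{equal}) is stronger up to at least this mass.

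\section{Conclusions and Discussion}

We have shown that the hyperfine constants of D$_2$ and HD together measure the
tensor force between two deuterons, independently of the deuteron quadrupole
moment. For equal couplings, the resulting limit is to our knowledge the
strongest from a force measurement in the region from 0.3\,eV to 0.3\,keV.
For the pseudovector coupling this region extends down to 1\,meV and includes
all the masses for which the Casimir-less experiment had given the best
pseudoscalar limit. For the coupling to neutrons alone, the previous one-axion
limit is improved by two orders of magnitude.

These results have definite limitations. We claim no improvement for the
pseudoscalar coupling below 0.3\,eV, and none for Yukawa-type corrections to
Newtonian gravity. The limits do not reach the couplings predicted for the QCD
axion at a given mass. Constraints based on the emission of real axions in
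stars and in particle decays\cite{Led,Raf} are much stronger in the models to
which they apply. As in Ref.~\citen{Most}, they are not part of our comparison.

The error of Eq.~(\ref{fit}) comes mainly from a measurement made in 1958.
Remeasuring $d_2({\rm HD})$ to the 1.4\,Hz already reached for D$_2$ would
reduce the uncertainty of $\Delta$ to 2.8\,Hz, and a null result would give a
limit of $3.3\times10^{-6}$.

A larger gain is possible with D$_2$ alone in the level $J=2$, where the states
of total nuclear spin 0 and 2 allow $d_1$ and $d_2$ to be separated. Determining
$d_1$ there to 0.1\,Hz would also require a calculation of the corrections of
relative order $\alpha^2$. By Eq.~(\ref{sD}), the projected sensitivity of such
an experiment is $g_0^2/(4\pi)\approx1.2\times10^{-7}$, for both types of
coupling and all masses up to about 1\,keV.

\begin{thebibliography}{99}
\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, {\it Phys. Rev. Lett.} {\bf 38}, 1440
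(1977); S.~Weinberg, {\it ibid.} {\bf 40}, 223 (1978); F.~Wilczek, {\it ibid.}
{\bf 40}, 279 (1978).
\bibitem{MW} J.~E.~Moody and F.~Wilczek, {\it Phys. Rev. D} {\bf 30}, 130 (1984).
\bibitem{Vas} G.~Vasilakis, J.~M.~Brown, T.~W.~Kornack and M.~V.~Romalis,
{\it Phys. Rev. Lett.} {\bf 103}, 261801 (2009).
\bibitem{Cong} L.~Cong {\it et al.}, Spin-dependent exotic interactions,
arXiv:2408.15691.
\bibitem{Adel} E.~G.~Adelberger {\it et al.}, {\it Phys. Rev. Lett.} {\bf 98},
131104 (2007).
\bibitem{Chen} Y.-J.~Chen {\it et al.}, {\it Phys. Rev. Lett.} {\bf 116}, 221102
(2016).
\bibitem{KM} G.~L.~Klimchitskaya and V.~M.~Mostepanenko, {\it Eur. Phys. J. C}
{\bf 75}, 164 (2015), arXiv:1503.04982.
\bibitem{Most} V.~M.~Mostepanenko, Progress in constraining axion and
non-Newtonian gravity from the Casimir effect, {\it Int. J. Mod. Phys. A}
{\bf 31} (2016).
\bibitem{Ram} N.~F.~Ramsey, {\it Physica A} {\bf 96}, 285 (1979).
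\bibitem{Kl} G.~L.~Klimchitskaya, {\it Universe} {\bf 7}, 47 (2021),
arXiv:2103.06576.
\bibitem{KF} D.~Khadka and V.~V.~Flambaum, arXiv:2608.30240.
\bibitem{Led} M.~P.~Ledbetter, M.~V.~Romalis and D.~F.~Jackson Kimball,
{\it Phys. Rev. Lett.} {\bf 110}, 040402 (2013), arXiv:1203.6894.
\bibitem{DT} L.~Cong {\it et al.}, Constraints on exotic interactions from scalar
spin-spin coupling in tritium deuteride (DT), arXiv:2408.15442.
\bibitem{DKS} C.~Delaunay, J.-P.~Karr and Y.~Soreq, arXiv:2602.20750.
\bibitem{FS} C.~B.~Fu and W.~M.~Snow, arXiv:1103.0659.
\bibitem{PKP} M.~Puchalski, J.~Komasa and K.~Pachucki, {\it Phys. Rev. Lett.}
{\bf 125}, 253001 (2020), arXiv:2010.06888.
\bibitem{sign} R.~Daido and F.~Takahashi, {\it Phys. Lett. B} {\bf 772}, 127 (2017).
\bibitem{NN} R.~B.~Wiringa, V.~G.~J.~Stoks and R.~Schiavilla, {\it Phys. Rev. C}
{\bf 51}, 38 (1995); R.~Machleidt, {\it ibid.} {\bf 63}, 024001 (2001).
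\bibitem{Har} N.~J.~Harrick, R.~G.~Barnes, P.~J.~Bray and N.~F.~Ramsey,
{\it Phys. Rev.} {\bf 90}, 260 (1953).
\bibitem{Qui} W.~E.~Quinn, J.~M.~Baker, J.~T.~LaTourrette and N.~F.~Ramsey,
{\it Phys. Rev.} {\bf 112}, 1929 (1958).
\bibitem{CR} R.~F.~Code and N.~F.~Ramsey, {\it Phys. Rev. A} {\bf 4}, 1945 (1971).
\bibitem{FN} F.~Ferrer and J.~A.~Grifols, Long range forces from pseudoscalar
exchange, arXiv:hep-ph/9805477.
\bibitem{BR} M.~Bauer and G.~Rostagni, Fifth forces from QCD axions scale
differently, arXiv:2307.09516.
\bibitem{Raf} G.~G.~Raffelt, {\it Lect. Notes Phys.} {\bf 741}, 51 (2008).
\end{thebibliography}

\end{document}
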